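\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Homology of ADE preprojective algebras by linear algebra]
{Hochschild and cyclic homology of ADE preprojective algebras by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give an elementary proof of the theorems of Etingof and Eu \cite{EE}, which describe the Hochschild cohomology, Hochschild homology and cyclic homology of the preprojective algebra $A$ of an ADE quiver as graded vector spaces, in characteristic zero.

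The first results of this kind are in \cite{ES1,ES2}. The proof in \cite{EE} starts from the Frobenius structure and the Schofield resolution of $A$. It then needs three further results: the equality $A=R+[A,A]$ of \cite{MOV}, the product formula of \cite{EG} for the Euler characteristic of cyclic homology, and an identity from \cite{Eu1} expressing an infinite product of determinants through the exponents. This method is reviewed and generalized in \cite{AS}. Explicit computations for the separate Dynkin types can be found in \cite{Eu2,BT}.

We start from the same point, but use none of the three further results. They are replaced by one formula for an inner product on $A$ (Lemma \ref{key}). The equality $A=R+[A,A]$ follows from it by the Cauchy--Schwarz inequality. The same formula identifies the central elements of degree $2m-2<h-2$, where $h$ is the Coxeter number, with the eigenvectors of the adjacency matrix with eigenvalue $2\cos(\pi m/h)$. This explains why the exponents occur. The Hochschild homology then comes from a dimension count and the ranks of two matrices, and it determines the other two theories formally. We need neither the self-duality of the homology complex nor the cohomology complex, and we never separate the types A, D and E.

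The tools have the following origins. The link between preprojective algebras and quantum $SL(2)$ is developed in \cite{MOV}. Our inner product is that of the ADE lattice models \cite{Pa}, and it realizes $A$ as Ocneanu's space of essential paths \cite{O}. Formula (\ref{JW}) is a known expansion of the Jones--Wenzl projector \cite{W,FK}. Lemma \ref{ladder} is modeled on the passage between weight spaces of annular Temperley--Lieb modules \cite{J,JR}; see \cite{IM} for the modules attached to ADE graphs. For the two matrices of Subsection \ref{conn} compare \cite{ES2,Eu2,EuS}, and for the passage to cohomology by duality see \cite{EuS}. We prove what we need from the Temperley--Lieb theory directly. The contribution of this paper is its application to Hochschild homology.

\section{Preliminaries}

We work over $\mathbb C$. Since the preprojective algebra is defined over $\mathbb Q$, the main results extend to any field of characteristic zero by base change.

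\subsection{Graded spaces and Hilbert series}
For a graded space $M=\bigoplus M(d)$ we put $M[n](d)=M(d-n)$, $M^*(d)=M(-d)^*$ and $h_M(t)=\sum\dim M(d)t^d$.

\subsection{Quivers and path algebras}
Fix an ADE quiver $Q$, with a set $I$ of $r$ vertices. Its double $\bar Q$ has adjacency matrix $C$ and an involution $a\mapsto a^*$ reversing the arrows. Put $\epsilon_a=1$ and $\epsilon_{a^*}=-1$ for $a\in Q$. Sums over $a$ run over all arrows of $\bar Q$ unless stated otherwise.

Let $R$ be the span of the trivial paths $e_i$, and $V$ the $R$-bimodule spanned by the arrows of $\bar Q$, where $a=e_iae_j$ for $a:i\to j$. The path algebra is the tensor algebra $F=T_RV$, graded by length. We write its product as $\otimes$. For an $R$-bimodule $M$ let $M^R=\bigoplus_ie_iMe_i$.

We use twice that $Q$ is a tree: closed paths have even length, and the following lemma holds.

\begin{lemma}\label{tree}
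Let $S\subset I$, and let $(x_{ij})$, $(y_{ij})$ be $S\times S$ matrices whose entries are nonzero exactly when $i$ and $j$ are adjacent. Then $x_{ij}=p_iy_{ij}q_j$ for some nonzero numbers $p_i,q_j$. In particular, the two matrices have the same rank.
\end{lemma}

\begin{proof}
Some $j\in S$ has at most one neighbor $i$ in $S$. Solve the equations on $S\setminus\{j\}$ by induction. Then choose $q_j$ and $p_j$ to satisfy the equations for $(i,j)$ and $(j,i)$.
\end{proof}

\subsection{Root system parameters}
Denote by $h$ the Coxeter number and by $1=m_1\le\dots\le m_r$ the exponents, so that $m_i+m_{r+1-i}=h$. Let $\nu$ be the involution of $I$ induced by $-w_0$, where $w_0$ is the longest element of the Weyl group. Let $P$ be its permutation matrix and $r_\pm=\dim\ker(P\mp1)$. The set $I^\nu$ of fixed vertices has $r_+-r_-$ elements. Put
\[
\lambda_m=2\cos\frac{\pi m}{h},\qquad s_k=\frac{\sin(\pi k/h)}{\sin(\pi/h)}.
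\]
Then $s_0=s_h=0$, $s_1=s_{h-1}=1$, $s_2=\lambda_1$, $s_k>1$ for $1<k<h-1$, and
\begin{equation}\label{trig}
s_2s_k=s_{k-1}+s_{k+1},\quad s_{2m+1}+1=s_{m+1}\lambda_m,\quad s_{2m+2}=s_{m+1}\lambda_{m+1}.
\end{equation}
It is classical that the eigenvalues of $C$ are $\lambda_{m_1},\dots,\lambda_{m_r}$, and that $\lambda_1$ has an eigenvector $(\mu_i)$ with positive entries (see \cite[1.4]{GHJ}).

\subsection{The preprojective algebra and its Nakayama automorphism}\label{frob}
The preprojective algebra is $A=F/(\sum\epsilon_a\,a\otimes a^*)$. We write its product by juxtaposition.

We quote its Frobenius structure (\cite{RS}; see \cite[Section 4]{BBK}, \cite{ES2}). There is a linear function $f$ on $A$, supported in degree $h-2$, such that the form $f(xy)$ is nondegenerate and the automorphism $\eta$ defined by $f(xy)=f(y\eta(x))$ satisfies $\eta^2=1$ and $\eta(e_i)=e_{\nu(i)}$.

It follows that $\eta$ preserves the grading and $f\circ\eta=f$. Also, the top degree part of $A$ is $A(h-2)$. It is the direct sum of the lines $e_iA(h-2)e_{\nu(i)}$, and $f$ is nonzero on each of them.

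Let $\cN$ be the space $A$ with the bimodule structure $y\cdot x\cdot z=yx\eta(z)$. Then $\cN\otimes_A\cN\cong A$, and sending $x$ to the function $y\mapsto f(yx)$ gives a bimodule isomorphism
\begin{equation}\label{dual}
\cN\cong A^*[h-2].
\end{equation}

\section{The main results}

Define a graded space $U$, and spaces $K,L,Y$ placed in degree zero, by
\begin{gather*}
h_U(t)=\sum_{i:\,m_i<h/2}t^{2m_i},\qquad K=\ker(P+1),\qquad L=\bigoplus_{i\in I^\nu}\mathbb Ce_i,\\
\dim Y=r_+-r_--\#\{i:m_i=h/2\}.
\end{gather*}
The statements below are those of \cite{EE}. All equalities in them are isomorphisms of graded vector spaces.

\begin{theorem}\label{t1}
The Hochschild cohomology of $A$ is given by
\begin{align*}
HH^0(A)&=U[-2]\oplus L[h-2], & HH^1(A)&=U[-2],\\
HH^2(A)&=HH^3(A)=K[-2], & HH^4(A)&=U^*[-2],\\
HH^5(A)&=U^*[-2]\oplus Y^*[-h-2], & HH^6(A)&=U[-2h-2]\oplus Y[-h-2],
\end{align*}
and $HH^{i+6}(A)=HH^i(A)[-2h]$ for $i\ge1$.
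\end{theorem}

\begin{corollary}\label{center}
For the center $Z$ of $A$ one has
\[
h_Z(t)=\sum_{i:\,m_i<h/2}t^{2m_i-2}+(r_+-r_-)t^{h-2}.
\]
\end{corollary}

\begin{theorem}\label{t2}
The Hochschild homology of $A$ is given by
\begin{align*}
HH_0(A)&=R, & HH_1(A)&=U,\\
HH_2(A)&=U\oplus Y[h], & HH_3(A)&=U^*[2h]\oplus Y^*[h],\\
HH_4(A)&=U^*[2h], & HH_5(A)&=HH_6(A)=K[2h],
\end{align*}
and $HH_{i+6}(A)=HH_i(A)[2h]$ for $i\ge1$.
\end{theorem}

\begin{theorem}\label{t3}
The reduced cyclic homology $\overline{HC}_i(A)=HC_i(A)/HC_i(R)$ is given by
\begin{align*}
\overline{HC}_0(A)&=0, & \overline{HC}_1(A)&=U, & \overline{HC}_2(A)&=Y^*[h],\\
\overline{HC}_3(A)&=U^*[2h], & \overline{HC}_4(A)&=0, & \overline{HC}_5(A)&=K[2h],
\end{align*}
and $\overline{HC}_{i+6}(A)=\overline{HC}_i(A)[2h]$ for $i\ge0$.
\end{theorem}

We prove Corollary \ref{center} directly in Section \ref{lin}, and deduce the theorems in Section \ref{hom}. If $r=1$, then $A=\mathbb C$ and $U=K=Y=0$, and everything is clear. So we assume $r\ge2$, that is, $h\ge3$.

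\section{The center and the zeroth homology of $A$}\label{lin}

\subsection{An inner product on $A$}
For $a:i\to j$ put $c_a=\sqrt{\mu_j/\mu_i}$. Then
\begin{equation}\label{c}
c_ac_{a^*}=1,\qquad \sum_{a\text{ starting at }i}c_a^2=s_2.
\end{equation}
Let $\rho=\sum c_a\,a\otimes a^*$. By Lemma \ref{tree} we can write $\epsilon_a=p_ic_aq_j$. The substitution $a\mapsto q_ja$ takes $e_i\rho$ to $q_i/p_i$ times the defining relation of $A$ at $i$. So after rescaling the arrows we have $A=F/(\rho)$. We use the rescaled arrows throughout this section.

Give $F$ the Hermitian inner product, linear in the first argument, for which the paths are orthonormal. Adjoints are denoted by $\dagger$. We identify $A$ with the orthogonal complement of the ideal $(\rho)$, so that $xy$ is the orthogonal projection of $x\otimes y$ to $A$.

Let $\partial_a$ delete the first arrow of a path if this arrow is $a$, and kill all other paths. Let $\partial'_a$ do the same with the last arrow. These operators are adjoint to left and right multiplication by $a$ in $F$. Hence they preserve $A$, and there they are adjoint to left and right multiplication by $a$ in $A$. For $x$ of positive degree,
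\begin{equation}\label{norm}
\sum_a\|\partial_ax\|^2=\sum_a\|\partial'_ax\|^2=\|x\|^2.
\end{equation}

\begin{lemma}\label{key}
Let $x,y\in A(k)$, where $0\le k\le h-2$. Then
\begin{equation}\label{ka}
\sum_ac_a^2\|xa\|^2=\sum_ac_a^2\|a^*x\|^2=\frac{s_{k+2}}{s_{k+1}}\|x\|^2.
\end{equation}
If $k\ge1$, then for all arrows $a,b$,
\begin{equation}\label{kb}
\la xb,ay\ra=\la\partial_ax,\partial'_by\ra+\frac{(-1)^kc_ac_{b^*}}{s_{k+1}}\la\partial'_{b^*}x,\partial_{a^*}y\ra.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ this follows from (\ref{c}), so let $k\ge1$. Let $u_j$ insert $\rho$ after the first $j-1$ arrows of a path. If a path has a pair $a,a^*$ in positions $j,j+1$, then $u_j^\dagger$ deletes the pair and multiplies by $c_a$; otherwise it kills the path. The space $A(n)$ is the common kernel of $u_1^\dagger,\dots,u_{n-1}^\dagger$ on $F(n)$. For $w\in A(k-1)$ and $1\le i,j\le k$ we have
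\[
u_i^\dagger u_jw=\begin{cases}s_2w,& i=j,\\ w,&|i-j|=1,\\ 0,&|i-j|>1.\end{cases}
\]
The first two cases follow from (\ref{c}). In the third, $u_i^\dagger$ acts on two consecutive arrows of $w$.

Take $w=u_k^\dagger(x\otimes b)=c_{b^*}\partial'_{b^*}x$. We claim that
\begin{equation}\label{JW}
xb=x\otimes b+\sum_{j=1}^k(-1)^{k+1-j}\frac{s_j}{s_{k+1}}\,u_jw.
\end{equation}
Indeed, the right side equals $x\otimes b$ modulo $(\rho)$. It is killed by $u_i^\dagger$ for $i<k$, since $u_i^\dagger(x\otimes b)=0$ and $s_2s_i=s_{i-1}+s_{i+1}$. It is killed by $u_k^\dagger$, since $s_2s_k-s_{k-1}=s_{k+1}$.

Take the inner product of (\ref{JW}) with $a\otimes y$. We have $u_1^\dagger(a\otimes y)=c_a\partial_{a^*}y$ and $u_j^\dagger(a\otimes y)=0$ for $j>1$. This gives (\ref{kb}).

Taking the inner product with $x\otimes b$ instead, we get
\[
\|xb\|^2=\|x\otimes b\|^2-\frac{s_k}{s_{k+1}}c_{b^*}^2\|\partial'_{b^*}x\|^2.
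\]
Multiply by $c_b^2$ and sum over $b$. By (\ref{c}) and (\ref{norm}) the result is $(s_2-s_k/s_{k+1})\|x\|^2$, which is the right side of (\ref{ka}). The other sum in (\ref{ka}) is obtained by reversing paths, which is an isometric anti-automorphism of $F$ fixing $\rho$.
\end{proof}

In particular, for $1\le k\le h-1$ we get an exact sequence of $R$-bimodules
\begin{equation}\label{ex}
0\to A(k-2)\to V\otimes_RA(k-1)\to A(k)\to0,
\end{equation}
with maps $x\mapsto\sum c_a\,a\otimes a^*x$ and $a\otimes w\mapsto aw$. It is right exact because $A=F/(\rho)$, and the first map is injective by (\ref{ka}). Reversing paths gives a mirror sequence with middle term $A(k-1)\otimes_RV$.

\subsection{The zeroth Hochschild homology}
Put $X_m=A(2m)^R$, so that $A^R=\bigoplus X_m$. For $m\ge1$ let $\beta_m$ be the operator on $X_m$ which moves the last arrow to the front:
\[
\beta_mx=\sum_aa\,(\partial'_ax).
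\]
Setting $b=a$ in (\ref{kb}) and summing, we find for $x,y\in X_m$ and $2\le2m\le h-2$ that
\begin{equation}\label{rot}
\sum_a\la xa,ay\ra=\la x,\beta_my\ra+\frac1{s_{2m+1}}\la\beta_mx,y\ra.
\end{equation}

\begin{proposition}[\cite{MOV}]\label{HH0}
One has $A/[A,A]=R$.
\end{proposition}

\begin{proof}
The space $[A,A]$ vanishes in degree zero and contains $e_iAe_j$ for $i\ne j$. It also contains $x-\beta_mx=\sum[\partial'_ax,a]$ for $x\in X_m$, $2\le 2m\le h-2$. So it suffices to show that $1-\beta_m$ is injective. If $\beta_mx=x$, then (\ref{rot}), the Cauchy--Schwarz inequality and (\ref{ka}) give
\[
\frac{s_{2m+1}+1}{s_{2m+1}}\|x\|^2=\sum_a\la c_a\,xa,\,c_{a^*}\,ax\ra\le\frac{s_{2m+2}}{s_{2m+1}}\|x\|^2.
\]
But $s_{2m+2}<s_{2m+1}+1$ by (\ref{trig}), so $x=0$.
\end{proof}

\subsection{The center}
Let $1\le m<h/2$ and $g=\sqrt{s_{2m-1}/s_{2m}}$. Consider the subspace $W=(V\otimes_RA(2m-1))^R$ of $F$. Define maps $\iota,\iota':X_{m-1}\to W$ and $\kappa,\kappa':X_m\to W$ by
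\begin{align*}
\iota x&=g\sum c_a\,a\otimes a^*x, & \kappa y&=\sum a\otimes\partial_ay,\\
\iota'x&=g\sum c_{a^*}\,a\otimes xa^*, & \kappa'y&=\sum a\otimes\partial'_ay.
\end{align*}
All four are isometric, by (\ref{ka}) and (\ref{norm}). The adjoints of $\kappa$ and $\kappa'$ send $a\otimes w\in W$ to $aw$ and $wa$, respectively. So (\ref{ex}) says that $(\iota,\kappa):X_{m-1}\oplus X_m\to W$ is unitary. The mirror sequence, after the flip $w\otimes a\mapsto a\otimes w$, says the same about $(\iota',\kappa')$.

The maps $\kappa^\dagger\iota'$ and $(\kappa')^\dagger\iota$ coincide: both are $\gamma:x\mapsto g\sum c_a\,a^*xa$. Hence, with $\alpha_m=\iota^\dagger\iota'$, we obtain a unitary operator
\begin{equation}\label{unit}
(\iota,\kappa)^\dagger(\iota',\kappa')=\begin{pmatrix}\alpha_m&\gamma^\dagger\\ \gamma&\beta_m\end{pmatrix}
\quad\text{on }X_{m-1}\oplus X_m.
\end{equation}
Note that $\la\alpha_mx,y\ra=g^2\sum\la xa,ay\ra$. In particular, $\lambda_1\alpha_1=C$ on $X_0=R$.

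\begin{lemma}\label{ladder}
Let $t$ be real and $1\le m<h/2$.
\begin{enumerate}
\item[(i)] If $t\ne\pm\lambda_m$, then $\gamma$ maps $\ker(\lambda_m\alpha_m-t)$ isomorphically onto $\ker(\lambda_m\beta_m+t)$.
\item[(ii)] If $m+1<h/2$, then $\ker(\lambda_m\beta_m-t)=\ker(\lambda_{m+1}\alpha_{m+1}-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_m$ and $\beta=\beta_m$. Since (\ref{unit}) is unitary,
\begin{gather*}
\alpha\alpha^\dagger=\alpha^\dagger\alpha=1-\gamma^\dagger\gamma,\qquad \beta\beta^\dagger=\beta^\dagger\beta=1-\gamma\gamma^\dagger,\\
\beta\gamma=-\gamma\alpha^\dagger,\qquad\alpha\gamma^\dagger=-\gamma^\dagger\beta^\dagger.
\end{gather*}
So $\alpha$ and $\beta$ are normal, and their eigenspaces for real eigenvalues are the same as those of their adjoints. Therefore $\gamma$ and $\gamma^\dagger$ map the two spaces in (i) to each other. Both compositions equal $1-t^2/\lambda_m^2\ne0$, which proves (i).

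For (ii), formulas (\ref{rot}) and (\ref{trig}) give
\[
\lambda_{m+1}\alpha_{m+1}=\lambda_m\frac{s\beta^\dagger+\beta}{s+1},\qquad\text{where }s=s_{2m+1}>1.
\]
Diagonalize $\beta$ in an orthonormal basis. An eigenvalue $z$ of $\lambda_m\beta$ turns into $(s\bar z+z)/(s+1)$. This keeps the real part and multiplies the imaginary part by a nonzero number. So the new eigenvalue is $t$ if and only if $z=t$.
\end{proof}

We have $\lambda_1>\dots>\lambda_m>0$, and the spectrum of $C$ is symmetric about zero. So $m-1$ applications of the lemma give
\begin{equation}\label{mult}
\dim\ker(\lambda_m\alpha_m-t)=\dim\ker(C-t)\qquad(-\lambda_m\le t\le\lambda_m).
\end{equation}

\begin{proof}[Proof of Corollary \ref{center}]
The center lies in $A^R$. In the top degree it is all of $A(h-2)^R$, which has dimension $|I^\nu|=r_+-r_-$. The other possible degrees are $2m-2$ with $1\le m<h/2$.

Let $x\in X_{m-1}$. Since $\iota$ and $\iota'$ are isometric, $\alpha_mx=x$ holds if and only if $\iota x=\iota'x$. This means that $\mu_i\,ax=\mu_j\,xa$ for every arrow $a:i\to j$, in other words, that $\sum\mu_i^{-1}e_ix$ is central. By (\ref{mult}) with $t=\lambda_m$,
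\[
\dim Z(2m-2)=\dim\ker(C-\lambda_m)=\#\{i:m_i=m\}.\qedhere
\]
\end{proof}

\subsection{The top degree}
To find $Y$ we need two facts about $\eta$. The first also follows from the explicit formula for $\eta$ in \cite{BBK}. Let $D$ be the $I^\nu\times I^\nu$ matrix with entries $D_{ij}=\tr(\eta|_{e_iVe_j})$.

\begin{lemma}\label{top}
Suppose that $h$ is even.
\begin{enumerate}
\item[(i)] For $i\in I^\nu$, the map $\eta\otimes\eta$ sends $e_i\rho$ to $-e_i\rho$.
\item[(ii)] $\dim\ker D=\#\{i:m_i=h/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(x)=\la x,\omega\ra$ with $\omega\in A(h-2)$. For an arrow $a$, write $\eta(a)=\eta_ab$, where $\eta_a\in\mathbb C^\times$ and $b=\nu(a)$ is an arrow. The function $w\mapsto f(aw)=\eta_af(wb)$ is nonzero, so
\[
\partial_a\omega=\bar\eta_a\,\partial'_b\omega\ne0.
\]
Apply (\ref{kb}) to $x=y=\omega$. Its left side vanishes because $A(h-1)=0$, so
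\[
0=\bar\eta_a\|\partial'_b\omega\|^2+c_ac_{b^*}\eta_{a^*}\|\partial'_{b^*}\omega\|^2.
\]
Hence $\eta_a\eta_{a^*}<0$ for all $a$. For $i\in I^\nu$, the involution $\eta\otimes\eta$ preserves the line of relations $\mathbb Ce_i\rho$, and it makes the coefficients of $e_i\rho$ negative. This proves (i).

Let $m=h/2-1$. The vectors $\omega_i=e_i\omega=\omega e_i$, $i\in I^\nu$, form a basis of $X_m$. The number $\la\beta_m\omega_j,\omega_i\ra$ equals $\la\partial'_a\omega,\partial_a\omega\ra=\eta_a\|\partial'_a\omega\|^2\ne0$ if there is an arrow $a:i\to j$, and is zero otherwise. By Lemma \ref{tree}, $\beta_m$ and $D$ have the same rank. Finally, $\dim\ker\beta_m=\dim\ker C$ by Lemma \ref{ladder}(i) and (\ref{mult}) with $t=0$. This proves (ii).
\end{proof}

\section{Hochschild (co)homology and cyclic homology of $A$}\label{hom}

\subsection{The Schofield resolution}
We return to the original arrows. Choose a homogeneous basis $(y_l)$ of $A$ with each $y_l$ in some $e_iAe_j$, and define the dual basis by $f(y_ky_l^*)=\delta_{kl}$. Schofield's theorem (\cite{RS}; see \cite{ES2}, \cite[Section 4]{BBK}) states that, for $M=A$ and $M'=\cN$, the sequence of bimodules
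\begin{equation}\label{sch}
0\to M'[h]\to A\otimes_RM[2]\to A\otimes_RV\otimes_RM\to A\otimes_RM\to M\to0
\end{equation}
is exact. From left to right, its maps are
\begin{gather*}
x\mapsto\sum_l xy_l\otimes y_l^*,\qquad
x\otimes y\mapsto\sum_a\epsilon_a(xa\otimes a^*\otimes y+x\otimes a\otimes a^*y),\\
x\otimes a\otimes y\mapsto xa\otimes y-x\otimes ay,\qquad x\otimes y\mapsto xy.
\end{gather*}
Applying $-\otimes_A\cN$, we see that (\ref{sch}) is also exact for $M=\cN$ and $M'=A$. Splicing the two sequences alternately gives a projective bimodule resolution of $A$.

\subsection{The Hochschild homology complex}
We apply the functor $B\mapsto B/[A,B]$ to this resolution. It turns the three projective terms of (\ref{sch}) into the complex
\[
\cK(M):\qquad M^R[2]\to(V\otimes_RM)^R\to M^R,
\]
with differentials $x\mapsto\sum\epsilon_a\,a\otimes(a^*\cdot x-x\cdot a^*)$ and $a\otimes x\mapsto x\cdot a-a\cdot x$. Thus $HH_*(A)$ is the homology of a complex made of three-term blocks:
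\begin{equation}\label{blocks}
\cdots\to\cK(\cN)[3h]\to\cK(A)[2h]\to\cK(\cN)[h]\to\cK(A)\to0.
\end{equation}
In particular, $HH_{i+6}(A)=HH_i(A)[2h]$ for $i\ge1$. Denote the homology of $\cK(M)$ by $\cH_i(M)$, $i=0,1,2$.

\begin{proposition}\label{kos}
As graded spaces,
\begin{align*}
\cH_0(A)&=R, & \cH_1(A)&=U, & \cH_2(A)&=U\oplus L[h],\\
\cH_0(\cN)&=U^*[h]\oplus L, & \cH_1(\cN)&=U^*[h], & \cH_2(\cN)&=R[h].
\end{align*}
\end{proposition}

\begin{proof}
We have $\cH_0(M)=M/[A,M]$ and $\cH_2(M)=Z(M)[2]$, where $Z(M)$ is the space of elements of $M$ commuting with $A$. For $M=A$ these are given by Proposition \ref{HH0} and Corollary \ref{center}. Since $Z(M^*)=(M/[A,M])^*$, the isomorphism (\ref{dual}) gives $\cH_0(\cN)=\cH_2(A)^*[h]$ and $\cH_2(\cN)=\cH_0(A)^*[h]$.

The middle term of $\cK(M)$ lives in degrees $1,\dots,h-1$. In each of these degrees $\cK(M)$ has Euler characteristic zero: take the components $e_i(-)e_i$ of (\ref{ex}) for $M=A$, and the components $e_i(-)e_{\nu(i)}$ for $M=\cN$. So $\cH_1(M)$ is isomorphic to the part of $\cH_0(M)\oplus\cH_2(M)$ in degrees $1,\dots,h-1$.
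\end{proof}

\subsection{The connecting maps}\label{conn}
By (\ref{blocks}), $HH_0(A)=R$, $HH_1(A)=U$ and $HH_4(A)=U^*[2h]$, and there are exact sequences
\begin{gather*}
0\to HH_3(A)\to U^*[2h]\oplus L[h]\stackrel{\delta}{\longrightarrow}U\oplus L[h]\to HH_2(A)\to0,\\
0\to HH_6(A)\to R[2h]\stackrel{\delta'}{\longrightarrow}R[2h]\to HH_5(A)\to0.
\end{gather*}
Since $U$ lies in degrees below $h$, the only component of $\delta$ which can be nonzero is $L[h]\to L[h]$.

Both this component and $\delta'$ come from the first map of (\ref{sch}). They send $e_i$ to the top degree element $\sum_l y_l^*\cdot(e_iy_l)$ of $M^R$, with $M=A$ for $\delta$ and $M=\cN$ for $\delta'$. We take $x\mapsto f(e_jx)$ as coordinates on the top degree. Since $f(y_l^*y_l)=f(\eta(y_l)y_l^*)$ and $f(y_l^*\eta(y_l))=1$, the matrices of the two maps are, up to transposition,
\[
T=\big(\tr(\eta|_{e_iAe_j})\big)_{i,j\in I^\nu},\qquad G=\big(\dim e_iAe_j\big)_{i,j\in I}.
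\]

\begin{lemma}\label{ranks}
The rank of $G$ is $r_+$, and the rank of $T$ is $\#\{i:m_i=h/2\}$.
\end{lemma}

\begin{proof}
Let $G_k$ and $T_k$ be the contributions of $A(k)$ to $G$ and $T$. By Subsection \ref{frob}, $G_0=1$, $G_{h-2}=P$ and $T_0=T_{h-2}=1$.

Counting dimensions in (\ref{ex}) gives $CG_{k-1}=G_k+G_{k-2}$. Summing over $1\le k\le h-1$, we get $(2-C)G=1+P$. Since $2-C$ is invertible, $G$ has rank $r_+$.

If $h$ is odd, then $A(h-2)^R=0$, so $I^\nu$ is empty and the claim about $T$ is trivial. Let $h$ be even and $i,j\in I^\nu$. On the component $e_i(-)e_j$ of (\ref{ex}), $\eta$ commutes with the second map, and it anticommutes with the first by Lemma \ref{top}(i). The middle term is $\bigoplus_ne_iVe_n\otimes e_nA(k-1)e_j$, and only the summands with $n\in I^\nu$ contribute to the trace of $\eta$. Hence
\[
DT_{k-1}=T_k-T_{k-2}\qquad(1\le k\le h-1).
\]
Summing over $k$, we get $DT=T_{h-2}-T_0=0$. If $Dv=0$, the same recursion shows that $T_kv=v$ for even $k\le h-2$ and $T_kv=0$ for odd $k$, so $Tv=\frac h2v$. Thus the image of $T$ is exactly $\ker D$, and Lemma \ref{top}(ii) applies.
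\end{proof}

So the kernel and cokernel of $T$ have dimension $\dim Y$, and those of $G$ have dimension $r_-=\dim K$. The two exact sequences above now give the remaining groups in Theorem \ref{t2}.

\subsection{Cyclic homology}
For any nonnegatively graded algebra in characteristic zero, the Connes sequence, taken relative to the degree zero part, breaks into short exact sequences \cite[Theorem 4.1.13]{Lo}. For $A$ they say that $\overline{HC}_0(A)=HH_0(A)/R=0$ and that
\[
0\to\overline{HC}_{i-1}(A)\to HH_i(A)\to\overline{HC}_i(A)\to0\qquad(i\ge1)
\]
is exact, with degree-preserving maps. Subtracting Hilbert series for $i=1,\dots,6$, we find in turn
\[
\overline{HC}_i(A)=U,\quad Y^*[h],\quad U^*[2h],\quad0,\quad K[2h],\quad0.
\]
As $\overline{HC}_6(A)=0$, the computation then repeats with degrees shifted by $2h$. This proves Theorem \ref{t3}.

\subsection{Hochschild cohomology}
The space $HH^0(A)=Z$ was found in Section \ref{lin}. Let $i\ge1$ and $A^e=A\otimes_{\mathbb C}A^{op}$. Since $A$ is finite dimensional, $HH^i(A)^*=\operatorname{Tor}_i^{A^e}(A,A^*)$. By (\ref{sch}) and (\ref{dual}), the bimodule $A^*[2h-2]\cong\cN[h]$ is a third syzygy of $A$. Dimension shifting therefore gives
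\[
HH^i(A)=HH_{i+3}(A)^*[2h-2].
\]
Substituting the values from Theorem \ref{t2}, we obtain Theorem \ref{t1}.

\end{document}
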